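\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The dual porous medium equation in several dimensions]{Classification of singular solutions and sharp asymptotics for the dual porous medium equation in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the large time behaviour of solutions to the dual porous medium equation $u_t=|\Delta u|^{m-1}\Delta u$ in $\R^N$, for all $m>1$ and $N\geq 2$. Its self-similar solutions $\{Z_\lambda\}_{\lambda\in\R}$ have exponents fixed by a nonlinear eigenvalue problem. Bernis, Hulshof and V\'azquez (1993) treated non-negative data for $N=1$. Assuming neither a sign nor any symmetry, we show that every solution whose datum decays faster than an optimal power is asymptotic to some $Z_\lambda$. If the datum has compact support and $\lambda\neq0$, then the solution takes one sign in finite time and its free boundary approaches an expanding sphere with a fixed centre, the distance between them tending to zero. We also prove that the $Z_\lambda$ with $\lambda>0$ are the only non-negative solutions with an isolated initial singularity. As an application, we characterise, by finitely many moment conditions, the compactly supported solutions of the signed porous medium equation that are asymptotic to some $-\Delta Z_\lambda$.
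\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a nonlinear diffusion process is what remains of the initial state after a long time. It is closely tied to the classification of the solutions that emanate from a single point. For the porous medium and $p$-Laplace equations, the answer is given by the Barenblatt solutions \cite{FK,KV88,V}. Conservation of mass fixes their exponents and selects the one that attracts a given solution.

Much less is known when the self-similarity is of the \emph{second kind} \cite{Ba,AV}. The exponents then solve a nonlinear eigenvalue problem, and no conserved integral is at hand to identify the limit. A classical degenerate example is the dual porous medium equation
\begin{equation}\label{e1}
u_t=\Phi(\Delta u)\quad\mbox{in }\R^N\times(0,\infty),\qquad \Phi(z):=|z|^{m-1}z .
\end{equation}
It owes its name to the fact that $w=-\Delta u$ solves the signed porous medium equation
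\begin{equation}\label{pme}
w_t=\Delta\Phi(w).
\end{equation}
For $N=1$, Bernis, Hulshof and V\'azquez \cite{BHV} found a self-similar solution of \eqref{e1} with an anomalous exponent, and showed that it governs the non-negative compactly supported solutions. As far as we know, the corresponding problem for non-radial solutions in higher dimensions has remained open.

The aim of this paper is to solve it, for data of any sign. We assume throughout that $m>1$ and $N\geq2$, and we set
$$
q=\frac{2m}{m-1},\qquad \mu=\frac{2m-1}{m-1},\qquad \theta=\frac{m-1}{m},\qquad \Psi=\Phi^{-1}.
$$
We write $g\asymp h$ if $g/h$ lies between two positive constants. A radial function of $y$ is also regarded as a function of $r=|y|$.

Radial similarity solutions of \eqref{pme} with sign changes were constructed by Hulshof \cite{H}. We need the potential of the first of these, with the following properties. A self-contained proof is in Appendix~\ref{appB}.

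\begin{proposition}\label{prof}
There exist $\kappa>N-2$ and a radial function $f\in C^2(\R^N)$ satisfying
\begin{equation}\label{ode}
\Phi(\Delta f)+V=0\quad\mbox{in }\R^N,\qquad\mbox{where } V:=\kappa f+y\cdot\nabla f,
\end{equation}
such that:
\begin{itemize}
\item[(a)] $f'<0$ on $(0,1)$ and $f=0$ on $[1,\infty)$;
\item[(b)] $f\asymp(1-r)^{\mu}$ and $-f'\asymp(1-r)^{\mu-1}$ as $r\nearrow1$;
\item[(c)] $V$ has exactly one zero $r_*$ in $[0,1)$, with $r_*>0$ and $V'(r_*)<0$.
\end{itemize}
\end{proposition}

For $\lambda>0$, let $f_\lambda(y)=\lambda^qf(y/\lambda)$ and $f_{-\lambda}=-f_\lambda$, and let $f_0=0$. These functions solve \eqref{ode} and are non-decreasing in $\lambda$. They give classical solutions of \eqref{e1}, namely
\begin{equation}\label{Z}
Z_\lambda(x,t)=\beta^{\frac1{m-1}}\,t^{-\alpha}f_\lambda(xt^{-\beta}),\qquad \beta=\frac1\nu,\quad \alpha=\frac\kappa\nu,\quad \nu=(m-1)\kappa+2m .
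\end{equation}

\subsection{Main results}
Solutions of \eqref{e1} are continuous viscosity solutions. Except in Theorem~\ref{thB}, they are taken to tend to zero as $|x|\to\infty$, locally uniformly in time. Each $u_0\in C_0(\R^N)$ generates exactly one such solution (see Appendix~\ref{appA}).

\begin{theorem}[Convergence]\label{thA}
Let $u_0\in C(\R^N)$ satisfy $u_0(x)=O(|x|^{-k})$ as $|x|\to\infty$ for some $k>\kappa$. Let $u$ be the solution of \eqref{e1} with datum $u_0$. Then there is a unique $\lambda=\lambda(u_0)\in\R$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\alpha}\,\|u(\cdot,t)-Z_\lambda(\cdot,t)\|_{L^\infty(\R^N)}=0 .
\end{equation}
If $u_0\geq0$ and $u_0\not\equiv0$, then $\lambda>0$.
\end{theorem}

\begin{theorem}[Classification of isolated singularities]\label{thB}
Let $u$ solve \eqref{e1}. Assume that $u$ is continuous on $(\R^N\times[0,\infty))\setminus\{(0,0)\}$ and bounded outside each neighbourhood of $(0,0)$, and that $u(x,0)=0$ for $x\neq0$.
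\begin{itemize}
\item[(i)] If $u\geq0$, then $u=Z_\lambda$ for some $\lambda\geq0$.
\item[(ii)] If $t^\alpha u$ is bounded for $0<t\leq1$, then $u=Z_\lambda$ for some $\lambda\in\R$.
\end{itemize}
In particular, such solutions are radially symmetric, and the pair $(\kappa,f)$ is unique.
\end{theorem}

Our third result involves a number $\sigma_*=\sigma_*(m,N)\in(1,\nu]$. It is an eigenvalue of the linearisation of \eqref{ode} at $f$ (see Proposition~\ref{spec}).

\begin{theorem}[Sharp asymptotics]\label{thC}
Let $u_0$ be continuous with compact support, and suppose that $\lambda=\lambda(u_0)>0$. Then there is a unique $x_*\in\R^N$ with the following property. For every $\sigma\in(1,\sigma_*)$, there is $C>0$ such that, for all large $t$ and all $x\in\R^N$,
\begin{equation}\label{sharp}
Z_{\lambda-Ct^{-\sigma\beta}}(x-x_*,t)\leq u(x,t)\leq Z_{\lambda+Ct^{-\sigma\beta}}(x-x_*,t).
\end{equation}
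Hence $u$ becomes non-negative in finite time, and its free boundary lies in the shell
\begin{equation}\label{shell}
\big|\,|x-x_*|-|\lambda|\,t^\beta\big|\leq C\,t^{-(\sigma-1)\beta}.
\end{equation}
If $\lambda<0$, then these conclusions apply to $-u$.
\end{theorem}

\begin{rem}\label{opt}
Theorem~\ref{thA} fails for $k=\kappa$ (see Section~\ref{sec4}). In the setting of Theorem~\ref{thC}, the quantity under the limit in \eqref{conv} is $O(t^{-\beta})$. The translates of $Z_\lambda$ show that this rate is optimal. When $\lambda=0$, we obtain only that $u=o(t^{-\alpha})$, and we do not identify a profile.
\end{rem}

\subsection{Application to the porous medium equation}
A compactly supported solution of \eqref{pme} conserves its integral against every harmonic polynomial. Finitely many of these integrals decide whether it has the behaviour described above.

\begin{cor}\label{corP}
Let $w$ be the bounded weak solution of \eqref{pme} with a compactly supported datum $w_0\in L^\infty(\R^N)$. The following are equivalent:
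\begin{itemize}
\item[(i)] $t^{\alpha+2\beta}\|w(\cdot,t)+\Delta Z_\lambda(\cdot,t)\|_{L^\infty(\R^N)}\to0$ as $t\to\infty$, for some $\lambda\in\R$;
\item[(ii)] $\int_{\R^N}w_0H\,dx=0$ for every harmonic polynomial $H$ of degree at most $\kappa+2-N$.
\end{itemize}
\end{cor}

\subsection{Comparison with previous works}
The closest work is \cite{BHV}. For \eqref{pme}, Kamin and V\'azquez \cite{KV91} treated signed data with non-zero mass and, when $N=1$, data with zero mass and non-zero first moment. The dipole solution for $N\geq2$ is due to Hulshof and V\'azquez \cite{HV}. Convergence to the dipole is a different question, which we do not address.

In several dimensions, convergence to a self-similar solution of the second kind is known for the elasto-plastic filtration equation \cite{KPV}, for its porous medium version \cite{HV2}, and for homogeneous uniformly parabolic equations \cite{AT}. Non-divergence equations of $p$-Laplace type, whose profiles are explicit, are studied in \cite{PV} by Aleksandrov reflection. These results concern data of one sign. For the porous medium equation, refinements in the spirit of Theorem~\ref{thC} go back to \cite{V83,An}; see also \cite{Se}. The centre there is the conserved centre of mass.

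We face the following difficulties.

$\bullet$ Equation \eqref{e1} degenerates \emph{inside} the support of $Z_\lambda$, on the sphere where $\Delta Z_\lambda=0$. The standard strong maximum principle and Harnack inequality stop at this sphere.

$\bullet$ Aleksandrov reflection does not apply to general data that change sign.

$\bullet$ We have no formula for $\kappa$ or $f$, and no integral identity that determines $\lambda$ or $x_*$.

\subsection{Strategy for proving our main results}\label{strat}
We use the variables
$$
u(x,t)=\beta^{\frac1{m-1}}t^{-\alpha}v(y,s),\qquad y=xt^{-\beta},\qquad s=\beta\log t,
$$
in which \eqref{e1} becomes
\begin{equation}\label{e2}
\mathcal P[v]:=v_s-\Phi(\Delta v)-y\cdot\nabla v-\kappa v=0 .
\end{equation}
We pass freely between $u$ and $v$. If $v$ solves \eqref{e2}, then so do
\begin{equation}\label{sym}
-v,\qquad v(y,s+s_0),\qquad \ell^{-q}\,v(\ell y+e^{-s}\xi,s)\qquad(s_0\in\R,\ \ell>0,\ \xi\in\R^N).
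\end{equation}

In Part 1, we follow the rescaling and squeezing method of \cite{KV88,KPV,AT}. We show that a solution lying below $f$, and different from $f$ in $B_1$, eventually lies below some $f_{1-\delta}$. This needs a barrier that crosses the degenerate sphere, which exists because the reciprocal of the linearised diffusivity is integrable there. The free boundary is handled by a time shift. We then prove that upper bounds are stable under small perturbations with tails. Applying these two facts to $v$ and $-v$ gives Theorems~\ref{thA} and~\ref{thB}.

In Part 2, we narrow the gap between the upper and lower bounds by an iteration, moving the centre at each step. This is an improvement of flatness by compactness, as in \cite{Sa,DS}. An energy estimate carries the linearised equation across the degenerate sphere, and the symmetries of \eqref{e1} identify its lowest eigenvalues.

\medskip
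\noindent{\bf Notation.} Balls are denoted by $B_R(x)$, with $B_R=B_R(0)$. The positive constants $c,C$ may change from line to line. We set
$$
\rho=|y|-r_*,\qquad \Omega_-=B_{r_*},\qquad \Omega_+=B_1\setminus\overline{B_{r_*}},\qquad \phi=qf-y\cdot\nabla f,\qquad a=\Phi'(\Delta f)=m|V|^\theta .
$$
By Proposition~\ref{prof}, we have in $B_1$ that
\begin{equation}\label{size}
\phi\asymp(1-r)^{\mu-1},\qquad -V\asymp\rho\,\phi,\qquad |\nabla f|\leq C\phi,\qquad a\asymp|\rho|^\theta(1-r).
\end{equation}
If $v$ solves \eqref{e2} for $s\geq0$, then by Lemma~\ref{reg}, the function $d=v-f$ is a strong solution, for $s>0$, of
\begin{equation}\label{diff}
d_s=\widetilde a\,\Delta d+y\cdot\nabla d+\kappa d,\qquad \widetilde a:=\int_0^1\Phi'(\Delta f+\tau\Delta d)\,d\tau\geq c\,a,
\end{equation}
and $\widetilde a$ is locally bounded. Thus \eqref{diff} is locally uniformly parabolic in $\Omega_\pm\times(0,\infty)$. In these two sets, we may use the interior H\"older estimate and the Harnack inequality of Krylov and Safonov \cite{KS}.

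\part{Proof of Theorems~\ref{thA} and \ref{thB}}

\section{Strict improvement of upper bounds}

The main result of this section is the following.

\begin{proposition}\label{gain}
Let $v$ solve \eqref{e2} for $s\geq0$, with $v\leq f$. If $v(\cdot,0)\not\equiv f$ in $B_1$, then there exist $\delta\in(0,1)$ and $S>0$ such that $v(\cdot,S)\leq f_{1-\delta}$.
\end{proposition}

\subsection{Two families of barriers}
For $h\in\R$, let $f^h(y)=e^{-\kappa h}f(e^{-h}y)$. If $h=h(s)$, then \eqref{ode} gives
\begin{equation}\label{Pfh}
\mathcal P[f^{h}]=-e^{-\kappa h}\,V(e^{-h}y)\,\big(h'+1-e^{-\nu h}\big).
\end{equation}
In particular, $f^{h(s)}$ solves \eqref{e2} when $e^{\nu h(s)}=1+\tau e^{-\nu s}$ with $\tau>0$. This solution corresponds to $Z_1(x,t+\tau)$.

The second family is used near the sphere $\{\rho=0\}$.

\begin{lemma}\label{strip}
Let $\rho_1=\frac12\min\{r_*,1-r_*\}$. There is $K_0>0$ with the following property. Let $\psi(\rho,s)$ be of class $C^{2,1}$. Suppose that at some point with $|\rho|\leq\rho_1$, and for some $\eta\in(0,1]$,
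$$
|\psi|+|\psi_\rho|+|\psi_s|\leq \eta\qquad\mbox{and}\qquad \psi_{\rho\rho}\geq K_0\,\eta\,(|\rho|+\eta)^{-\theta}.
$$
Then $\mathcal P[f+\psi]\leq0\leq\mathcal P[f-\psi]$ at that point.
\end{lemma}

\begin{proof}
Put $e=\psi_s-r\psi_\rho-\kappa\psi$, so that $|e|\leq(1+\kappa)\eta$. Since $\Delta f=\Psi(-V)$, it suffices to show that
$$
\Delta\psi\geq|\Psi(-V\pm e)-\Psi(-V)| .
$$
The right-hand side is at most $C\eta(|V|+\eta)^{-\theta}$. This follows from the mean value theorem if $|V|\geq2(1+\kappa)\eta$, and from the H\"older continuity of $\Psi$ otherwise. Moreover, $|V|\geq c|\rho|$ by \eqref{size}. On the other hand, $\Delta\psi\geq\psi_{\rho\rho}-C\eta$ and $(|\rho|+\eta)^{-\theta}\geq1/2$. So any large $K_0$ will do.
\end{proof}

For $\delta>0$, let $\chi_\delta\in C^2(\R)$ be defined by $\chi_\delta(0)=\chi_\delta'(0)=0$ and $\chi_\delta''(\rho)=(|\rho|+\delta)^{-\theta}$. Then $|\chi'_\delta(\rho)|\leq m|\rho|^{1/m}$ for every $\delta$. For the rest of the paper, we fix $K=(3+2\nu)K_0$ and $\rho_0\in(0,\rho_1]$ with $mK\rho_0^{1/m}\leq1/2$. Thus,
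\begin{equation}\label{chi}
K|\chi_\delta'(\rho)|\leq1/2\quad\mbox{and}\quad0\leq K\chi_\delta(\rho)\leq|\rho|/2\qquad\mbox{for }|\rho|\leq\rho_0,\ \delta>0 .
\end{equation}

\subsection{Proof of Proposition~\ref{gain}} We proceed in two steps.

\medskip
\noindent{\bf Step 1.} \emph{We have $v(\cdot,1)<f$ in $B_1$.}

\smallskip
By continuity, there is a point of $\Omega_-\cup\Omega_+$ at which $v<f$ for all small $s$. Both sets are connected. By the Harnack inequality for \eqref{diff}, we get $v<f$ in $\Omega_\pm\times(0,\infty)$ for one choice of the sign. We keep this sign in what follows.

Fix $s_0>0$. In the set $Q=\{|\rho|\leq\rho_0,\ s_0\leq s\leq s_0+\rho_0/2\}$, consider
$$
\psi=\eps\left(\pm\rho+K\chi_\eps(\rho)+s-s_0-\frac{\rho_0}4\right),\qquad 0<\eps<\frac14 .
$$
Lemma~\ref{strip} with $\eta=4\eps$ shows that $f-\psi$ is a super-solution in $Q$. By \eqref{chi}, we have $\psi\leq0$ on $\{\pm\rho=-\rho_0\}$ and on $\{s=s_0,\ \pm\rho\leq\rho_0/6\}$. The rest of the parabolic boundary of $Q$ is relatively compact in $\Omega_\pm\times(0,\infty)$. Hence, for small $\eps$, the comparison principle gives $v\leq f-\psi$ in $Q$.

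In particular, $v<f$ when $\rho=0$ and $s=s_0+\rho_0/2$. As $s_0$ is arbitrary, $v<f$ on $\{\rho=0\}$ for all $s>\rho_0/2$. Continuity and the Harnack inequality now give the same in the other component. This proves Step~1.

\medskip
\noindent{\bf Step 2.} \emph{Conclusion.}

\smallskip
Note that $\partial_hf^h(y)=-e^{-\kappa h}V(e^{-h}y)>0$ whenever $e^{-h}y\in\Omega_+$. So for small $h_0>0$, we have $f^{h_0}>f\geq v(\cdot,1)$ on the \emph{closed} annulus $r_*+\rho_0\leq|y|\leq1$. By Step~1, we also have $f^{h_0}>v(\cdot,1)$ for $|y|\leq r_*+\rho_0$ if $h_0$ is small.

By compactness, there is $\delta\in(0,1/2)$ such that, with $\ell=1-2\delta$,
$$
v(y,1)\leq \ell^qf^{h_0}(y/\ell)\quad\mbox{for }|y|\leq1 .
$$
This also holds for $|y|>1$, where $v\leq0$. Define $h(s)$ by $e^{\nu h(s)}=1+\tau e^{-\nu s}$ and $h(1)=h_0$. By comparison,
$$
v(y,s)\leq\ell^qf^{h(s)}(y/\ell)\leq f_{\ell e^{h(s)}}(y)\quad\mbox{for }s\geq1 .
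$$
Since $h(s)\to0$ as $s\to\infty$, the proof is complete. \qed

\section{Stability of upper bounds}

We fix $k>\kappa$ and set $W(y)=\min\{1,|y|^{-k}\}$.

\begin{proposition}\label{stab}
Given $0<\lambda<\lambda'$, there exist $\eps,c,C>0$ such that every solution $v$ of \eqref{e2} with $v(\cdot,0)\leq f_\lambda+\eps W$ satisfies
$$
v(\cdot,s)\leq f_{\lambda'}+Ce^{-cs}W\quad\mbox{for all }s\geq0 .
$$
\end{proposition}

\begin{proof}
By \eqref{sym}, we may assume that $\lambda=1$ and $\lambda'\leq2$. Define $S$ by $2^ke^{-(k-\kappa)S}=1/2$.

\smallskip
\noindent{\bf Claim.} \emph{There is $C_1$ such that, for all small $\eps$ and all $\ell\in[1,2]$, the bound $v(\cdot,0)\leq f_\ell+\eps W$ implies}
\begin{equation}\label{step}
v(\cdot,s)\leq f_{\ell+h}+2^k\eps\,e^{-(k-\kappa)s}\,W\quad\mbox{for }0\leq s\leq S,\qquad\mbox{where } h=C_1\eps^{\frac1{q+1}} .
\end{equation}

Let $M=\beta^{1/(m-1)}\eps$. By comparison, $u\leq Z_\ell+M$ for $t\geq1$, that is, $v\leq f_\ell+\eps e^{\kappa s}$. With $C_0$ as in Lemma~\ref{fsp}, put
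$$
R=\big(C_0M^{m-1}e^{\nu S}\big)^{\frac1{2m}}=C\eps^{1/q}.
$$
For small $\eps$, we have $2R\leq h\leq1$. Fix $s\in[0,S]$.

$\bullet$ Let $|y|\geq\ell+R$ and $x=e^sy$. In $B_R(x)\times[1,e^{\nu s}]$, we have $Z_\ell=0$ and so $u\leq M$. Moreover, $u(\cdot,1)\leq2^kM|x|^{-k}$ in $B_R(x)$. Applying Lemma~\ref{fsp} to $u$ minus this constant, we get $u(x,e^{\nu s})\leq2^kM|x|^{-k}$. This gives \eqref{step} at $y$.

$\bullet$ Let $|y|\leq\ell+R$. Then $1-|y|/(\ell+h)\geq h/6$. Since $f$ is non-increasing and $\mu<q$,
$$
f_{\ell+h}(y)-f_\ell(y)\geq\big((\ell+h)^q-\ell^q\big)\,f\Big(\frac{|y|}{\ell+h}\Big)\geq c\,h^{\mu+1}\geq c\,h^{q+1}.
$$
This exceeds $\eps e^{\kappa S}$ if $C_1$ is large, which proves the Claim.

\smallskip
We apply the Claim on the intervals $[jS,(j+1)S]$, for $j=0,1,\dots$, with $2^{-j}\eps$ in place of $\eps$. If $\eps$ is small, then the increments $C_1(2^{-j}\eps)^{1/(q+1)}$ add up to less than $\lambda'-1$. The proposition follows.
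\end{proof}

\section{Proof of Theorem~\ref{thA} and Corollary~\ref{corP}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thA}]
{\bf Step 1.} \emph{Compactness.} By Lemma~\ref{fsp}, there is $R>0$ such that $|u(x,1)|\leq\sup_{B_R(x)}|u_0|$ for all $x$. Thus $|v(\cdot,0)|\leq CW$. For large $\ell$, Proposition~\ref{stab} with $\lambda=1$ and $\lambda'=2$ applies to $\pm\ell^{-q}v(\ell y,s)$. So, with $\Lambda=2\ell$,
\begin{equation}\label{bd}
|v(\cdot,s)|\leq f_\Lambda+Ce^{-cs}W\quad\mbox{for }s\geq0 .
\end{equation}
By Lemma~\ref{reg}, each sequence $s_j\to\infty$ has a subsequence along which $v(\cdot,\cdot+s_j)$ converges locally uniformly to a solution $\widetilde v$ of \eqref{e2} in $\R^N\times\R$. By \eqref{bd}, we have $|\widetilde v|\leq f_\Lambda$ and
\begin{equation}\label{wconv}
\sup_{y\in\R^N}\frac{|v(y,s+s_j)-\widetilde v(y,s)|}{W(y)}\to0\quad\mbox{for each }s\in\R.
\end{equation}
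Let $\mathcal S$ be the set of all such limits. It is invariant under translations in $s$.

\smallskip
\noindent{\bf Step 2.} \emph{Identification of $\mathcal S$.} Define
$$
\lambda^\pm=\inf\{\lambda>0:\ \pm\widetilde v\leq f_\lambda\ \mbox{in }\R^N\times\R\ \mbox{for all }\widetilde v\in\mathcal S\}.
$$
Suppose that $\lambda^+>0$. We claim that every $\widetilde v\in\mathcal S$ equals $f_{\lambda^+}$ in $B_{\lambda^+}\times\R$.

If not, Proposition~\ref{gain} and \eqref{sym} give $\widetilde v(\cdot,S)\leq f_\lambda$ for some $S$ and some $\lambda\in(0,\lambda^+)$. Fix $\lambda'\in(\lambda,\lambda^+)$. By \eqref{wconv}, Proposition~\ref{stab} applies to $v(\cdot,\cdot+s_j+S)$ for some large $j$. Hence \emph{every} element of $\mathcal S$ lies below $f_{\lambda'}$. This contradicts the definition of $\lambda^+$ and proves the claim.

Similarly, if $\lambda^->0$, then every $\widetilde v\in\mathcal S$ equals $-f_{\lambda^-}$ in $B_{\lambda^-}\times\R$. Evaluating at $y=0$, we see that $\lambda^+$ and $\lambda^-$ cannot both be positive. If $\lambda^-=0$, then $0\leq\widetilde v\leq f_{\lambda^+}$, and so $\mathcal S=\{f_{\lambda^+}\}$. If $\lambda^+=0$, then $\mathcal S=\{-f_{\lambda^-}\}$. This proves \eqref{conv}. The uniqueness of $\lambda$ is clear.

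Finally, if $u_0\geq0$ and $u_0(x_0)>0$, then $u(x,t)\geq Z_\ell(x-x_0,t+1)$ for some small $\ell>0$. Hence $\lambda\geq\ell$.
\end{proof}

To see that $k=\kappa$ is not allowed, take $u_0=\min\{1,|x|^{-\kappa}\}$. Let $t\geq1$ and $|x|=Lt^\beta$, with $L$ large. We apply Lemma~\ref{fsp} in $B_{|x|/2}(x)\times[0,t]$ to the constant $(2|x|)^{-\kappa}$ minus $u$. This gives $t^\alpha u(x,t)\geq(2L)^{-\kappa}$ for every large $L$, so \eqref{conv} fails for every $\lambda$.

\begin{proof}[Proof of Corollary~\ref{corP}]
We use two known facts about \eqref{pme}. First, bounded weak solutions have an interior modulus of continuity depending only on their bound \cite{DB}. Second, a solution bounded by $M$ enlarges the radius of its support by at most $C(M^{m-1}T)^{1/2}$ in time $T$, by comparison with planar travelling waves \cite{V}.

Assume (i). The second fact, applied on dyadic time intervals, shows that $w(\cdot,t)$ is supported in $B_{Ct^\beta}$ for $t\geq1$. Let $H$ be a homogeneous harmonic polynomial of degree $l$. Then
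$$
\int w_0H\,dx=\int(w+\Delta Z_\lambda)(x,t)\,H(x)\,dx=o\big(t^{\beta(N+l-\kappa-2)}\big)\quad\mbox{as }t\to\infty,
$$
which gives (ii).

Assume (ii). In particular, $\int w_0=0$, since $\kappa>N-2$. Let $u_0$ be the Newtonian potential of $w_0$. Expanding the kernel in harmonic polynomials, we find that $u_0=O(|x|^{2-N-l})$, where $l$ is the least integer greater than $\kappa+2-N$. So Theorem~\ref{thA} applies to $u_0$.

The function $u=u_0-\int_0^t\Phi(w)\,d\tau$ satisfies $-\Delta u=w$ in the sense of distributions, and $u_t=\Phi(\Delta u)$. Since $u_t$ and $\Delta u$ are continuous for $t>0$, it is the viscosity solution with datum $u_0$. By \eqref{conv} and Lemma~\ref{reg}, we have $|w|\leq Ct^{-\alpha-2\beta}$ for $t\geq1$. By the first fact and scaling, the functions $\Delta v(\cdot,s)$, $s\geq1$, are uniformly equicontinuous on $\R^N$. As $v(\cdot,s)\to f_\lambda$ uniformly, a mollification shows that $\Delta v(\cdot,s)\to\Delta f_\lambda$ uniformly. This is (i).
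\end{proof}

\section{Proof of Theorem~\ref{thB}}

We first apply Lemma~\ref{fsp} to $\pm u$ in the balls $B_{|x|/2}(x)$. This shows that $u(\cdot,t)$ has compact support, of radius $R(t)$ say, that $R$ is locally bounded, and that $R(t)\to0$ as $t\to0$.

\medskip
\noindent{\bf Proof of (ii).} By Lemma~\ref{fsp}, we have $R(t)\leq R(t/2)+Ct^\beta$ for $t\leq1$. Hence $R(t)\leq Ct^\beta$, and $|u|\leq Z_\Lambda$ for some $\Lambda$. This holds first for $t\leq1$ and then, by comparison, for all $t$. Define
$$
\lambda^\pm=\inf\{\lambda>0:\ \pm v\leq f_\lambda\ \mbox{in }\R^N\times\R\}.
$$
Choose $s_j\to-\infty$ such that $v(\cdot,\cdot+s_j)$ converges locally uniformly to a solution $\widetilde v$. The supports are uniformly bounded, so \eqref{wconv} holds.

Suppose that $\lambda^+>0$ and $\widetilde v(\cdot,0)\not\equiv f_{\lambda^+}$ in $B_{\lambda^+}$. As in Section~\ref{sec4}, Propositions~\ref{gain} and~\ref{stab} give $\lambda'<\lambda^+$ and $S$ such that, for all large $j$,
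$$
v(\cdot,s)\leq f_{\lambda'}+Ce^{-c(s-s_j-S)}\,W\quad\mbox{for }s\geq s_j+S .
$$
Letting $j\to\infty$, we get $v\leq f_{\lambda'}$, a contradiction. So $\widetilde v(\cdot,0)=f_{\lambda^+}$ in $B_{\lambda^+}$ if $\lambda^+>0$.

The same argument applies to $-v$, and therefore one of $\lambda^\pm$ is zero. By symmetry, we may assume that $\lambda^-=0<\lambda^+$. Then $v\geq0$ and $v(\cdot,s_j)\to f_{\lambda^+}$ uniformly. For each $\lambda\in(0,\lambda^+)$, we thus have $v(\cdot,s_j)\geq f_\lambda$ for all large $j$. By comparison, $v\geq f_\lambda$ in $\R^N\times\R$. Hence $v=f_{\lambda^+}$. \qed

\medskip
\noindent{\bf Proof of (i).} The function $M(t)=\max u(\cdot,t)$ is continuous and non-increasing. By (ii), it suffices to bound $t^\alpha M(t)$ for $t\leq1$. We may assume that $M(t)\to\infty$ as $t\to0$. Choose $\Lambda$ such that $u\leq Z_\Lambda$ for $t\geq1$.

\smallskip
\noindent{\bf Claim.} \emph{If $0<t_1<t_2$ and $M(t_1)=2M(t_2)>0$, then $t_2-t_1\leq CM(t_2)^{-1/\alpha}$.}

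\smallskip
Write $M=M(t_2)$, $\tau=t_2-t_1$ and $L=(M^{m-1}\tau)^{1/(2m)}$. Lemma~\ref{reg} gives $|\Delta u(\cdot,t_2)|\leq CM/L^2$, and hence $|\nabla u(\cdot,t_2)|\leq CM/L$. So $u(\cdot,t_2)\geq M/2$ in some ball $B_{cL}(x_0)$.

Let $\ell=c_1L\tau^{-\beta}$. Since $\alpha+q\beta=1/(m-1)$, the function $Z_\ell(\cdot,\tau)$ has height $Cc_1^qM$, and its support has radius $c_1L$. For a small $c_1=c_1(m,N)$, the comparison principle and $u\geq0$ give
$$
u(x,t_2+t)\geq Z_\ell(x-x_0,\tau+t)\quad\mbox{for }t\geq0 .
$$
Letting $t\to\infty$, we find that $\ell\leq\Lambda$. This means that $M\leq C\tau^{-\alpha}$, which proves the Claim.

\smallskip
Now let $t\leq1$ with $M(t)>0$. Choose $t=t_0>t_1>\cdots$ with $M(t_j)=2^jM(t)$. Then $t_j\to0$, and the Claim yields $t=\sum_{j\geq0}(t_j-t_{j+1})\leq CM(t)^{-1/\alpha}$. This ends the proof. \qed

\part{Proof of Theorem~\ref{thC}}

\section{The linearised equation}

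Let $\mathcal Ld=a\Delta d+y\cdot\nabla d+\kappa d$. In $\Omega_\pm$, where $f$ is smooth, we have
\begin{equation}\label{modes}
\mathcal L\phi=0,\qquad \mathcal L(\partial_if)=-\partial_if,\qquad \mathcal LV=-\nu V .
\end{equation}
The first two identities follow by differentiating the equation for $f_\lambda$ in $\lambda$ and in $y_i$. The third follows from $V=(q+\kappa)f-\phi$ and $\mathcal Lf=(1-m)V$.

Since $1/a$ is integrable near $r_*$, we can define
$$
E(r)=\exp\int_0^r\frac{\tau\,d\tau}{a(\tau)},\qquad A=E\phi^2,\qquad \omega=A/a .
$$
Then $\phi^{-1}\mathcal L(\phi g)=\omega^{-1}\operatorname{div}(A\nabla g)$ in $\Omega_\pm$. From \eqref{ode}, we have $V'=(\kappa+2-N)f'-r\Psi(V)$, that is,
$$
\frac{mr}{a}=-\frac{V'}{V}+(\kappa+2-N)\frac{f'}{V}.
$$
As $f'/V$ is bounded near $r=1$, we get $E\asymp|V|^{-1/m}$ there. By \eqref{size}, it follows that
\begin{equation}\label{weights}
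A\asymp(1-r)^\mu\qquad\mbox{and}\qquad\omega\asymp(1-r)^{\mu-1}|\rho|^{-\theta}\qquad\mbox{in }B_1 .
\end{equation}
Let $\mathcal H$ be the Hilbert space of all $g\in H^1_{\rm loc}(B_1)$ with $\|g\|_{\mathcal H}^2=\int_{B_1}(\omega g^2+A|\nabla g|^2)\,dy<\infty$.

\begin{proposition}\label{spec}
The self-adjoint operator on $L^2(B_1,\omega\,dy)$ defined by the form $\int A|\nabla g|^2$ on $\mathcal H$ has discrete spectrum. Its only eigenvalues in $[0,1]$ are $0$ and $1$. Their eigenspaces are spanned by the constant function and by $\{\partial_if/\phi\}_{1\leq i\leq N}$, respectively. The next eigenvalue, denoted by $\sigma_*$, belongs to $(1,\nu]$.
\end{proposition}

\begin{proof}
By \eqref{weights}, the trace inequality on spheres and Hardy's inequality give, for small $\delta>0$,
$$
\int_{\{|\rho|<\delta\}}\omega g^2\leq C\delta^{1-\theta}\|g\|^2_{\mathcal H},\qquad
\int_{\{r>1-\delta\}}\omega g^2\leq C\delta\int_{B_1}(1-r)^{\mu-2}g^2\leq C\delta\|g\|^2_{\mathcal H}.
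$$
With Rellich's theorem, this shows that $\mathcal H$ is compactly embedded in $L^2(\omega)$.

Since $\mu>1$, there are cut-off functions $\eta_j\in C_c^\infty(B_1)$ such that
\begin{equation}\label{cut}
0\leq\eta_j\nearrow1\qquad\mbox{and}\qquad\int_{B_1}A|\nabla\eta_j|^2\to0 .
\end{equation}
By truncation, cut-off and mollification, $C_c^\infty(B_1)$ is dense in $\mathcal H$.

The functions $\partial_if/\phi$ and $V/\phi$ are bounded and of class $C^1$ in $B_1$. By \eqref{modes}, they are weak solutions in all of $B_1$ of $-\operatorname{div}(A\nabla g)=\sigma\omega g$, with $\sigma=1$ and $\sigma=\nu$, respectively. Testing with $\eta_j^2g$ shows that they belong to $\mathcal H$. So they are eigenfunctions.

We now decompose into spherical harmonics of degree $l$. Each resulting problem is of Sturm--Liouville type, with coefficients locally integrable in $(0,1)$. Its lowest eigenvalue is therefore simple, and it is the only one with an eigenfunction of one sign.

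$\bullet$ For $l=1$, the eigenfunction $-f'/\phi$ is positive. So the lowest eigenvalue is $1$.

$\bullet$ For $l\geq2$, the Rayleigh quotient is strictly larger than for $l=1$. So all the eigenvalues exceed~$1$.

$\bullet$ For $l=0$, let $g$ be an eigenfunction with eigenvalue $\sigma>0$. It is orthogonal to the constants, so $g(r_1)=0$ for some $r_1\in(0,1)$. Restrict $g$ to $\{r<r_1\}$ if $r_1\leq r_*$, and to $\{r>r_1\}$ otherwise. This gives a radial element of $\mathcal H$ with Rayleigh quotient $\sigma$ that vanishes outside one of $\Omega_\pm$. On that set, $V/\phi$ has one sign and vanishes at $r_*$. So the least Rayleigh quotient among such functions is $\nu$. Hence $\sigma\geq\nu>2$.
\end{proof}

We next show that this operator governs small perturbations of $f$. Let $\Sigma=\{|\rho|=\rho_0\}$.

\begin{proposition}\label{lin}
Let $v_j$ solve \eqref{e2} with $f_{1-\eps_j}\leq v_j\leq f_{1+\eps_j}$ for $s\geq0$, where $\eps_j\searrow0$. Then, along a subsequence, $d_j=(v_j-f)/\eps_j$ converges locally uniformly in $(\Omega_-\cup\Omega_+)\times(0,\infty)$ to a function $d$. Moreover, there exist $b\in\R$ and $\xi\in\R^N$ such that
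\begin{equation}\label{expn}
|b|+|\xi|\leq C\qquad\mbox{and}\qquad|d-b\phi-e^{-s}\xi\cdot\nabla f|\leq Ce^{-\sigma_*s}\quad\mbox{on }\Sigma\times[1,\infty),
\end{equation}
where $C$ depends only on $m$ and $N$.
\end{proposition}

\begin{proof}
We have $|d_j|\leq C$ and $\limsup_j|d_j|\leq\phi$. Each $d_j$ solves the linear equation \eqref{diff}, with a coefficient $\widetilde a_j\geq ca$ that is locally bounded for $s>0$, uniformly in $j$. The H\"older estimate gives the stated convergence.

\smallskip
\noindent{\bf Step 1.} \emph{An estimate across the degenerate sphere.} In the original variables, $D=(u_j-Z_1)/\eps_j$ solves $D_t=\widehat a\,\Delta D$, where $\widehat a$ is $\widetilde a_j$ times a positive smooth function of $t$. Let $\eta\geq0$ be smooth, with compact support in $\{|x|<t^\beta,\ t>1\}$. Set
$$
I=\iint\widehat a\,(\Delta D)^2\eta^4,\qquad J=\iint|\nabla D|^2\eta^2 .
$$
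By Lemma~\ref{reg}, we have $D\in W^{2,1}_{2,\rm loc}$. So, by approximation with smooth functions,
$$
I=\iint D_t\,\Delta D\,\eta^4=\iint\big(2|\nabla D|^2\eta^3\eta_t-4D_t\,\eta^3\,\nabla\eta\cdot\nabla D\big)\leq\frac I2+CJ .
$$
On the other hand, $D$ is bounded and $1/\widehat a\leq C|\rho|^{-\theta}$ is integrable on the support of $\eta$. Hence
$$
J=\iint\Big(\frac12D^2\Delta(\eta^2)-D\,\Delta D\,\eta^2\Big)\leq C+C\iint|\Delta D|\,\eta^2\leq C+C\sqrt I .
$$
Therefore $I+J\leq C$, uniformly in $j$.

\smallskip
\noindent{\bf Step 2.} \emph{The limit equation.} By Step~1, locally in $B_1\times(0,\infty)$, the sequence $d_j$ is bounded in $H^1$ (in all the variables) and $a(\Delta d_j)^2$ is bounded in $L^1$. Fix $p\in(1,2)$ with $\theta p<2-p$. By H\"older's inequality, $\Delta d_j$ is bounded in $L^p_{\rm loc}$. In particular, $\Delta v_j\to\Delta f$, and thus $\widetilde a_j\to a$, locally in measure.

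Passing to weak limits, we get $d_s=\mathcal Ld$ almost everywhere, and $d(\cdot,s)\in W^{2,p}_{\rm loc}(B_1)$ for almost every $s$. Let $g=d/\phi$. Then $|g|\leq1$ and $g\in H^1_{\rm loc}$. Since $\nabla d(\cdot,s)\in W^{1,p}_{\rm loc}$, its traces on spheres are bounded in $L^1$ near $\{\rho=0\}$. So
$$
\omega g_s=E\phi\,\big(\Delta d+(y\cdot\nabla d+\kappa d)/a\big)
$$
is locally integrable. Moreover, $E$, $\phi$ and $\nabla\phi$ are continuous, so $A\nabla g$ has no jump across $\{\rho=0\}$. Consequently,
\begin{equation}\label{geq}
\omega\,g_s=\operatorname{div}(A\nabla g)\quad\mbox{weakly in all of }B_1\times(0,\infty).
\end{equation}

\noindent{\bf Step 3.} \emph{The expansion.} We test \eqref{geq} with $\eta_j^2g$ and use \eqref{cut}. This shows that $g\in L^2_{\rm loc}((0,\infty);\mathcal H)$. By density, \eqref{geq} may be tested with any eigenfunction. So
$$
g(\cdot,s)=\sum_ic_ie^{-\sigma_is}e_i,
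$$
where $(\sigma_i,e_i)$ are the orthonormal eigenpairs. Since $|g|\leq1$, we have $\sum_ic_i^2\leq\int\omega$. By Proposition~\ref{spec}, there are $b$ and $\xi$, with $|b|+|\xi|\leq C$, such that
$$
\|g(\cdot,s)-b-e^{-s}\xi\cdot\nabla f/\phi\|_{L^2(\omega)}\leq Ce^{-\sigma_*s}.
$$
The function inside the norm solves \eqref{geq}. Near $\Sigma$, this equation is uniformly parabolic with smooth coefficients. The local $L^2$--$L^\infty$ estimate gives \eqref{expn}.
\end{proof}

\section{The iterative scheme}

The key step towards Theorem~\ref{thC} is the following.

\begin{proposition}\label{impr}
Let $\sigma\in(1,\sigma_*)$. There exist $S,\eps_0,C>0$ with the following property. Suppose that $v$ solves \eqref{e2} and $f_{1-\eps}\leq v(\cdot,0)\leq f_{1+\eps}$, where $0<\eps\leq\eps_0$. Then there are $\ell>0$ and $\zeta\in\R^N$ such that $|\ell-1|+|\zeta|\leq C\eps$ and
$$
f_{1-\eps e^{-\sigma S}}(y)\leq\ell^{-q}\,v(\ell y+e^{-S}\zeta,S)\leq f_{1+\eps e^{-\sigma S}}(y)\quad\mbox{for all }y\in\R^N .
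$$
\end{proposition}

We first compare the different deformations of $f$.

\begin{lemma}\label{order}
There are $c,C>0$ such that the following hold for all small $\eta>0$.
\begin{itemize}
\item[(a)] If $|h|+|\xi|\leq\eta$, then $f_{1-C\eta}\leq f^h(\cdot-\xi)\leq f_{1+C\eta}$ in $\R^N$.
\item[(b)] In $\{\pm\rho\geq\rho_0\}$, we have $f^{\mp\eta}\leq f_{1-c\eta}$ and $f_{1+c\eta}\leq f^{\pm\eta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y$. Let $G(\tau,h,\xi)=e^{q\tau-\kappa h}f(z)$, where $z=e^{-\tau-h}(y-\xi)$. Then $G(\tau,0,0)=f_{e^\tau}(y)$ and $G(0,h,\xi)=f^h(y-\xi)$. Up to the common factor $e^{q\tau-\kappa h}$, the derivatives of $G$ in $\tau$, $h$ and $\xi$ are
$$
\phi(z),\qquad -V(z),\qquad -e^{-\tau-h}\nabla f(z).
$$
By \eqref{size}, we have $|V|+|\nabla f|\leq C\phi$ everywhere, and $\mp V\geq c\phi$ in $\{\pm\rho\geq\rho_0/2\}$. Each of the stated inequalities follows by differentiating $G$ along the segment that joins the two parameter values concerned.
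\end{proof}

\begin{proof}[Proof of Proposition~\ref{impr}]
Fix $\sigma'\in(\sigma,\sigma_*)$, and note that $\sigma'<\nu$. The constants $C$ and $M$ below do not depend on $S$, which is chosen at the end.

Arguing by contradiction, it suffices to take solutions $v_j$ as in the statement, with $\eps_j\searrow0$, and to prove the conclusion for large $j$ along a subsequence. By comparison, the bounds on $v_j$ persist for $s\geq0$. Let $d$, $b$ and $\xi$ be given by Proposition~\ref{lin}. Set
$$
\ell_j=1+\eps_jb,\qquad\zeta_j=-\eps_j\xi,\qquad\widehat v_j(y,s)=\ell_j^{-q}\,v_j(\ell_jy+e^{-s}\zeta_j,s).
$$
Then $\widehat v_j$ solves \eqref{e2}, and $(\widehat v_j-f)/\eps_j$ converges to $d-b\phi-e^{-s}\xi\cdot\nabla f$ uniformly on $\Sigma\times[1,S]$. By \eqref{expn} and Lemma~\ref{order}(a), we have for large $j$ that
\begin{equation}\label{data}
|\widehat v_j-f|\leq C\eps_je^{-\sigma's}\ \mbox{ on }\Sigma\times[1,S],\qquad f_{1-C\eps_j}\leq\widehat v_j(\cdot,1)\leq f_{1+C\eps_j}\ \mbox{ in }\R^N .
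\end{equation}
Let $h(s)=M\eps_je^{-\sigma's}$, with $M$ large. We compare $\widehat v_j$ with barriers in each of the three components of $\R^N\setminus\Sigma$, for $1\leq s\leq S$.

\smallskip
$\bullet$ \emph{The regions $\{\pm\rho\geq\rho_0\}$.} Since $\sigma'<\nu$, the quantity $-\sigma'\tau+1-e^{-\nu\tau}$ has the sign of $\tau$ for small $|\tau|$. By \eqref{Pfh}, for large $j$, the function $f^{\pm h(s)}$ is a super-solution and $f^{\mp h(s)}$ is a sub-solution in $\{\pm\rho\geq\rho_0\}$. Recall that $\phi\geq c$ on $\Sigma$. By Lemma~\ref{order}(b) and \eqref{data}, these barriers enclose $\widehat v_j$ on the parabolic boundary if $M$ is large. Hence $f^{\mp h}\leq\widehat v_j\leq f^{\pm h}$ in these regions.

\smallskip
$\bullet$ \emph{The region $\{|\rho|\leq\rho_0\}$.} Take $\delta=h(S)$ and $\psi=-h(s)\,(2-K\chi_\delta(\rho))$. By \eqref{chi}, we have $h\leq-\psi\leq2h$, and Lemma~\ref{strip} applies with $\eta=(3+2\nu)h(s)$. By \eqref{data}, we have $|\widehat v_j-f|\leq h$ on the parabolic boundary if $M$ is large. Hence $|\widehat v_j-f|\leq2h$ in this region.

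\smallskip
We now use Lemma~\ref{order}(a), together with $\phi\geq c$ on $\{|\rho|\leq\rho_0\}$. We arrive at
$$
f_{1-Ch(S)}\leq\widehat v_j(\cdot,S)\leq f_{1+Ch(S)}\quad\mbox{in }\R^N .
$$
It remains to choose $S>1$ so that $CMe^{-\sigma'S}\leq e^{-\sigma S}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thC} concluded.}

\smallskip
\noindent{\bf Step 1.} \emph{For each $\delta\in(0,\lambda/2)$, we have $f_{\lambda-\delta}\leq v\leq f_{\lambda+\delta}$ at some time.}

\smallskip
By Lemma~\ref{fsp}, the function $v(\cdot,0)$ has compact support. So $|v|\leq f_\Lambda$ for $s\geq0$, with some $\Lambda\geq\lambda$. Fix $S_0$ with $\Lambda e^{-S_0}\leq\lambda/4$. Let $\eps>0$ be small. By Theorem~\ref{thA}, after a translation in $s$, we have $|v-f_\lambda|\leq\eps$ for $s\geq0$.

The corresponding $u$ vanishes outside $B_\Lambda$ at $t=1$. For $1\leq t\leq e^{\nu S_0}$, it satisfies $u\geq-C\eps$ everywhere, and $u\leq C\eps$ for $|x|\geq\lambda e^{S_0}$. We apply Lemma~\ref{fsp} to $\pm u$ in balls of radius $\delta/2$. For small $\eps$, this gives
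$$
v(y,S_0)\geq0\ \mbox{ if }|y|\geq\lambda/2,\qquad v(y,S_0)\leq0\ \mbox{ if }|y|\geq\lambda+\delta/2 .
$$
Also, for small $\eps$, we have $f_\lambda-\eps\geq f_{\lambda-\delta}$ in $B_{\lambda-\delta}$ and $f_\lambda+\eps\leq f_{\lambda+\delta}$ in $B_{\lambda+\delta/2}$. This proves Step~1.

\smallskip
\noindent{\bf Step 2.} \emph{Iteration.}

\smallskip
Let $S$ and $\eps_0$ be as in Proposition~\ref{impr}. We set $\eps_j=\eps_0e^{-j\sigma S}$ and $s_j=s_0+jS$. We construct $\lambda_j>0$ and $x_j\in\R^N$ such that
\begin{equation}\label{ind}
f_{1-\eps_j}(y)\leq\lambda_j^{-q}\,v(\lambda_jy+e^{-s}x_j,s)\leq f_{1+\eps_j}(y)\quad\mbox{for }y\in\R^N,\ s\geq s_j .
\end{equation}
By Step~1 and comparison, this holds for $j=0$ with $\lambda_0=\lambda$, $x_0=0$ and a suitable $s_0$. Given \eqref{ind}, we apply Proposition~\ref{impr} to the middle term, translated in time by $s_j$. We obtain \eqref{ind} for $j+1$, with
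$$
\lambda_{j+1}=\ell\lambda_j,\qquad x_{j+1}=x_j+\lambda_je^{s_j}\zeta,\qquad|\ell-1|+|\zeta|\leq C\eps_j .
$$
Since $\sigma>1$, the sequences $\lambda_j$ and $x_j$ converge. Their limits $\lambda_*>0$ and $x_*$ satisfy
$$
|\lambda_j-\lambda_*|+e^{-s_j}|x_j-x_*|\leq C\eps_j .
$$
We use \eqref{ind} for $s\in[s_j,s_{j+1}]$, together with Lemma~\ref{order}(a). For all large $s$, we get
$$
f_{\lambda_*-Ce^{-\sigma s}}(y)\leq v(y+e^{-s}x_*,s)\leq f_{\lambda_*+Ce^{-\sigma s}}(y).
$$
By Theorem~\ref{thA}, we have $\lambda_*=\lambda$. As $e^s=t^\beta$, this is \eqref{sharp}, and \eqref{shell} follows. The width of the shell \eqref{shell} tends to zero, so $x_*$ is unique and independent of $\sigma$. The proof of Theorem~\ref{thC} is complete. \qed

\appendix

\section{Auxiliary results}\label{appA}

The map $X\mapsto\Phi(\operatorname{tr}X)$ is continuous and degenerate elliptic. Hence a sub-solution of \eqref{e1} that lies below a super-solution on the parabolic boundary of a bounded cylinder does so throughout the cylinder \cite[Theorem~8.2]{CIL}. The same holds in $\R^N$ for bounded functions with ordered, uniformly continuous data \cite{GGIS}. Perron's method gives existence for the Cauchy problem, and locally uniform limits of solutions are solutions \cite{CIL}.

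Constants may be added to solutions of \eqref{e1}, so the flow is a contraction in $L^\infty$. It preserves $C_0(\R^N)$ by Lemma~\ref{fsp}. In the other space-time regions used above, one of the two functions compared is of class $C^{2,1}$. Comparison there follows directly from the definition of a viscosity solution.

The next lemma uses the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{lemma}[A priori estimates]\label{reg}
Let $u$ solve \eqref{e1} for $t\geq t_0$, with $|u(\cdot,t_0)|\leq M$. Then, for $t>t_0$,
$$
|u_t|\leq\frac{2M}{(m-1)(t-t_0)}\qquad\mbox{and}\qquad\|\Delta u(\cdot,t)\|^m_{L^\infty(\R^N)}\leq\frac{2M}{(m-1)(t-t_0)} .
$$
Consequently, $u\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$, equation \eqref{e1} holds almost everywhere, and bounded families of solutions are locally equicontinuous for $t>t_0$.
\end{lemma}

\begin{proof}
Let $t_0=0$. For $\ell>0$, the function $\ell u(x,\ell^{m-1}t)$ solves \eqref{e1}. By the contraction property, $|u(x,\ell^{m-1}t)-u(x,t)|\leq2|\ell-1|M$. This gives the first bound.

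Suppose that $u(\cdot,t_1)-\varphi$ has a strict local maximum at $x_1$, where $\varphi\in C^2(\R^N)$. For small $\delta>0$, the function $u-\varphi-(t-t_1)^2/\delta$ has a local maximum near $(x_1,t_1)$. The time derivative of the test function there obeys the first bound. Letting $\delta\to0$, we get $\Phi(\Delta\varphi(x_1))\geq-2M/((m-1)t_1)$. Minima are treated in the same way.

So the second bound holds in the viscosity sense, and hence in the sense of distributions. The remaining assertions follow from elliptic regularity and the almost everywhere second order differentiability of $W^{2,1}_p$ functions for large $p$.
\end{proof}

\begin{lemma}[Finite propagation]\label{fsp}
Let $C_0=(2q(q+N-2))^m$. Let $u$ solve \eqref{e1} in $B_R(x_0)\times(t_0,t_0+T]$ and be continuous on the closure. Assume that $u\leq M$, where $M>0$, and that $u(\cdot,t_0)\leq0$. If $R^{2m}\geq C_0M^{m-1}T$, then $u(x_0,t)\leq0$ for $t_0\leq t\leq t_0+T$.
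\end{lemma}

\begin{proof}
Since $(q-2)m=q$, the function $M\big(1+(t-t_0)/T\big)\big(|x-x_0|/R\big)^q$ is a classical super-solution. It dominates $u$ on the parabolic boundary.
\end{proof}

\section{Proof of Proposition~\ref{prof}}\label{appB}

For $\kappa>0$, the problem
$$
\Delta f=-\Psi(\kappa f+rf'),\qquad f(0)=1,\qquad f'(0)=0
$$
has a unique radial solution near $r=0$, which depends continuously on $\kappa$. Set $X=-rf'/f$ and $Y=r^2f^{-\theta}$. Then $rY'=Y(2+\theta X)$ and
\begin{equation}\label{XY}
\frac{dX}{dY}=\frac{X^2+(2-N)X+Y\,\Psi(\kappa-X)}{Y\,(2+\theta X)},\qquad \lim_{Y\to0}\frac XY=\frac{\kappa^{1/m}}{N} .
\end{equation}
Since $\Psi$ is increasing, the right-hand side satisfies a local one-sided Lipschitz condition in $X$. So we have forward uniqueness and continuous dependence on $\kappa$. The right-hand side is positive at $X=0$, and it is at most $C(1+X)$ for $Y$ in a compact subset of $(0,\infty)$. Hence $X$ is defined and positive for all $Y>0$.

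Let $Q=X^{1+\theta}/Y$. We consider two regions.

$\bullet$ Since $Y\Psi(\kappa-X)\geq-X^2/Q$ and $\theta<1$, there is $L=L(m,N)>1$ such that $Y\,dX/dY\geq X$ in $\mathcal D_1=\{X>L,\ Q>L\}$. So $\mathcal D_1$ is forward invariant.

$\bullet$ If $X\geq2\kappa$ and $Q<1/2$, then $Y\Psi(X-\kappa)>X^2$, and so $dX/dY<0$. Hence the region $\mathcal D_2=\{\max\{X,2\kappa\}^{1+\theta}<Y/2\}$ is forward invariant.

Let $\mathcal K_i$ be the set of $\kappa>0$ for which the orbit enters $\mathcal D_i$. These two sets are open and disjoint. We check that both are non-empty.

Let $c=(\kappa/2)^{1/m}/N$. On the line $X=cY$, we have $dX/dY>c$ as long as $X\leq\kappa/2$. So the orbit stays above this line until $X$ reaches $\kappa/2$. At that point, $Q\geq\kappa/(2N)$. Thus every large $\kappa$ lies in $\mathcal K_1$.

If $\kappa<1$, then $dX/dY<\kappa^{1/m}$ on the line $X=\kappa^{1/m}Y$ for $Y\leq1$. So $X(1)\leq\kappa^{1/m}$. Thus every small $\kappa$ lies in $\mathcal K_2$.

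By connectedness, there is $\kappa>0$ outside $\mathcal K_1\cup\mathcal K_2$. Its orbit avoids $\mathcal D_2$, so $Q\geq1/2$ for large $Y$, and hence $X\to\infty$. It also avoids $\mathcal D_1$, so $Q\leq L$ for large $Y$. Therefore $X\asymp Y^{1/(1+\theta)}$ as $Y\to\infty$.

We recover $r$ and $f$ from $d\log r=dY/(Y(2+\theta X))$ and $f=(r^2/Y)^{1/\theta}$. As $Y\to\infty$, the radius $r$ increases to a finite limit $r_0$, and
$$
r_0-r\asymp\frac1X,\qquad f\asymp(r_0-r)^{\frac{1+\theta}\theta}=(r_0-r)^\mu,\qquad -f'=\frac{Xf}r\asymp(r_0-r)^{\mu-1}.
$$
The equation then gives $f''\to0$ as $r\nearrow r_0$. So the extension of $f$ by zero is of class $C^2$. Replacing $f$ by $r_0^{-q}f(r_0\,\cdot)$, we obtain \eqref{ode}, (a) and (b).

Finally, $V=(\kappa-X)f$, and $X$ goes from $0$ to $\infty$. If $\kappa\leq N-2$, then the numerator in \eqref{XY} is at most $X(X-\kappa)-Y(X-\kappa)^{1/m}$ for $X>\kappa$. This is negative when $X-\kappa$ is small, so $X$ could not cross the value $\kappa$. Hence $\kappa>N-2$. It follows that $dX/dY>0$ whenever $X=\kappa$, which proves (c). \qed

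\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{Large time asymptotics for the porous media equation}, in: Nonlinear Diffusion Equations and Their Equilibrium States I, Springer, 1988, 21--34.

\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, \emph{Long-time asymptotics for fully nonlinear homogeneous parabolic equations}, Calc. Var. Partial Differential Equations 38 (2010), 521--540.

\bibitem{AV} D. G. Aronson and J. L. V\'azquez, \emph{Anomalous exponents in nonlinear diffusion}, J. Nonlinear Sci. 5 (1995), 29--56.

\bibitem{Ba} G. I. Barenblatt, \emph{Scaling, Self-similarity, and Intermediate Asymptotics}, Cambridge University Press, 1996.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins University Press, 1981, 23--39.

\bibitem{BHV} F. Bernis, J. Hulshof and J. L. V\'azquez, \emph{A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions}, J. Reine Angew. Math. 435 (1993), 1--31.

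\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

\bibitem{FK} A. Friedman and S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980), 551--563.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

\bibitem{H} J. Hulshof, \emph{Similarity solutions of the porous medium equation with sign changes}, J. Math. Anal. Appl. 157 (1991), 75--111.

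\bibitem{HV} J. Hulshof and J. L. V\'azquez, \emph{The dipole solution for the porous medium equation in several space dimensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 20 (1993), 193--217.

\bibitem{HV2} J. Hulshof and J. L. V\'azquez, \emph{Maximal viscosity solutions of the modified porous medium equation and their asymptotic behaviour}, European J. Appl. Math. 7 (1996), 453--471.

\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, \emph{On the Barenblatt equation of elasto-plastic filtration}, Indiana Univ. Math. J. 40 (1991), 1333--1362.

\bibitem{KV88} S. Kamin and J. L. V\'azquez, \emph{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoamericana 4 (1988), 339--354.

\bibitem{KV91} S. Kamin and J. L. V\'azquez, \emph{Asymptotic behaviour of solutions of the porous medium equation with changing sign}, SIAM J. Math. Anal. 22 (1991), 34--45.

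\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

\bibitem{PV} M. Parviainen and J. L. V\'azquez, \emph{Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications}, arXiv:1801.00613.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Se} C. Seis, \emph{Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator}, J. Differential Equations 256 (2014), 1191--1223.

\bibitem{V83} J. L. V\'azquez, \emph{Asymptotic behaviour and propagation properties of the one-dimensional flow of gas in a porous medium}, Trans. Amer. Math. Soc. 277 (1983), 507--527.

\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

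\end{thebibliography}

\end{document}
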